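# A short proof of the ADHM description of the Hilbert scheme of points of $\operatorname{Tot}\mathcal O_{\mathbb P^1}(-n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartocci, Bruzzo, Lanza and Rava proved that an explicit variety of matrices $P^n(c)$ is a principal $\mathrm{GL}_c\times \mathrm{GL}_c$-bundle over the Hilbert scheme of $c$ points of the total space of $\mathcal O_{\mathbb P^1}(-n)$. Their proof uses monads on Hirzebruch surfaces and an explicit gluing. We give a direct proof. The matrices are multiplication tables, and $P^n(c)$ is the frame bundle of two tautological vector bundles.

## 1. Introduction

Fix integers $n,c\ge1$. Let $X$ be the total space of $\mathcal O_{\mathbb P^1}(-n)$ over $\mathbb C$, and let $H=\operatorname{Hilb}^c(X)$. Let $M$ be the affine space of tuples
$$p=(A_1,A_2;C_1,\dots,C_n;e),$$
where the $A_i$ and $C_q$ are $c\times c$ matrices and $e$ is a row vector of length $c$. Define $P=P^n(c)\subset M$ by three conditions.

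**(P1)** If $n=1$, then $A_1C_1A_2=A_2C_1A_1$. If $n>1$, then $A_1C_q=A_2C_{q+1}$ and $C_qA_1=C_{q+1}A_2$ for $1\le q<n$.

**(P2)** $\det(\nu_1A_1+\nu_2A_2)\ne0$ for some $[\nu_1:\nu_2]\in\mathbb P^1$.

**(P3)** Whenever $[\lambda_1:\lambda_2]\in\mathbb P^1$ and $(\mu_1,\mu_2)\in\mathbb C^2$ satisfy $\lambda_1^n\mu_1+\lambda_2^n\mu_2=0$, no nonzero $v\in\ker e$ satisfies
$$(\lambda_2A_1+\lambda_1A_2)v=0,\qquad C_1A_2v=-\mu_1v,\qquad C_nA_1v=(-1)^n\mu_2v .$$

These conditions are preserved by the action of $G=\mathrm{GL}_c\times\mathrm{GL}_c$ given by
$$(\phi_1,\phi_2)\cdot(A_i;C_q;e)=(\phi_2A_i\phi_1^{-1};\ \phi_1C_q\phi_2^{-1};\ e\phi_1^{-1}).$$
We regard $P$ as an open subscheme of the scheme cut out by the equations (P1). Openness is checked in §3.

**Theorem.** *The scheme $P$ is a smooth variety and a Zariski locally trivial principal $G$-bundle over $H$. In particular, $P/G\simeq H$ as complex varieties.*

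### Previous work

The theorem is due to Bartocci, Bruzzo, Lanza and Rava [1, Theorem 2.1]. They also write $H$ as a moduli space $\mathcal M^n(c)$ of framed sheaves; we recall this standard identification in §5.

The simplest proof for all $n$ that I know of is the published version of theirs [2, Theorem 3.1], on which the later papers [4, 5, 6] rely. The argument of [1, 2] starts from the monad construction of moduli of framed sheaves on Hirzebruch surfaces [3]. It covers $H$ by $c+1$ copies of $\operatorname{Hilb}^c(\mathbb C^2)$ and finds the transition functions between their ADHM data by putting monads into normal form. It then computes transition functions on $P$ and compares the two. There are earlier related descriptions for $n=1$ by Henni [7] and for $n=2$ by Kuznetsov [8].

### What is new

The contribution of this note is the proof. Formula (1) below defines a single global morphism from a frame bundle over $H$ to $M$, and we check that it is an isomorphism onto $P$. Because the map is global, there are no transition functions to compare. Because its source is a frame bundle, there is no quotient to construct and local triviality is automatic. The proof also identifies the principal bundle explicitly and shows that the equations (P1) define $P$ as a reduced scheme.

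We use no monads and no invariant theory, and we do not assume the ADHM description of $\operatorname{Hilb}^c(\mathbb C^2)$. Beyond basic scheme theory, we use two classical facts. Here and below, $R$ is any finitely generated commutative $\mathbb C$-algebra.

* (Grothendieck [9].) There is a quasi-projective scheme $H$ whose $R$-points are the closed subschemes $Z\subset X\times\operatorname{Spec}R$ that are finite and flat of degree $c$ over $R$.
* (Fogarty [10].) $H$ is smooth and irreducible. This is needed only to conclude that the schemes involved are smooth varieties.

Describing a finite subscheme of the plane by multiplication matrices is classical; see [11, Theorem 1.9] and, for families, [12]. Multiplication maps between twists of $\mathcal O_Z$ are used for projective space in [13]. Our choice of twists is suggested by the standard tilting bundle on $X$ (see [14, 15]), although no tilting theory is used. The lemma in §3 is a streamlined counterpart of [1, Proposition 4.1], and we prove it in full.

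## 2. The map

Let $L$ be the pullback of $\mathcal O_{\mathbb P^1}(1)$ to $X$. Let $y_1,y_2\in\Gamma(X,L)$ be the homogeneous coordinates of $\mathbb P^1$, and let $t\in\Gamma(X,L^{-n})$ be the tautological section.

Let $Z\in H(R)$ and let $N$ be a line bundle on $X$. The module $\Gamma(Z,N)$ is finitely generated and projective over $\Gamma(Z,\mathcal O)$, hence over $R$. Its formation commutes with base change because $Z$ is affine. It has rank $c$ because line bundles on finite $\mathbb C$-schemes are trivial. These modules therefore form a vector bundle $N^{[c]}$ of rank $c$ on $H$.

Let $F\to H$ be the fibre product of the frame bundles of $\mathcal O^{[c]}$ and $(L^{-1})^{[c]}$. An $R$-point of $F$ is a triple $(Z,\mathbf u,\mathbf u')$, where $Z\in H(R)$ and $\mathbf u$, $\mathbf u'$ are $R$-bases of $\Gamma(Z,\mathcal O)$ and $\Gamma(Z,L^{-1})$ respectively. We write each basis as a column of $c$ sections. With the action
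$$(\phi_1,\phi_2)\cdot(Z,\mathbf u,\mathbf u')=(Z,\phi_1\mathbf u,\phi_2\mathbf u'),$$
the scheme $F$ is a Zariski locally trivial principal $G$-bundle over $H$.

Given $(Z,\mathbf u,\mathbf u')\in F(R)$, there are unique matrices $A_i,C_q,e$ over $R$ such that, on $Z$,
$$\boxed{\ y_i\,\mathbf u'=A_i\,\mathbf u,\qquad t\,y_1^{q-1}y_2^{n-q}\,\mathbf u=C_q\,\mathbf u',\qquad 1=e\,\mathbf u.\ }\tag{1}$$
This is natural in $R$, so it defines a morphism $\Phi\colon F\to M$. Changing bases in (1) shows that $\Phi$ is $G$-equivariant. The Theorem therefore follows from the next statement.

**Proposition.** *$\Phi$ is an isomorphism of schemes from $F$ onto $P$.*

## 3. The meaning of the three conditions

For $s\in\mathbb C$, let $M_s\subset M$ be the $G$-invariant open set where $A_2-sA_1$ is invertible. Condition (P2) says exactly that $p$ lies in some $M_s$.

Fix $s$. Call $p\in M(R)$ *normalized* if $A_2-sA_1=1$. Any $p\in M_s(R)$ becomes normalized after acting by $(1,(A_2-sA_1)^{-1})\in G(R)$.

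Put $y=y_2-sy_1$. For binary forms $f$ of degree $n-1$, define $C(f)$ by linearity from $C(y_1^{q-1}y_2^{n-q})=C_q$. Set
$$B=A_1,\qquad D_j=C(y_1^{\,j}y^{\,n-1-j})\quad(0\le j<n),\qquad D=D_0 .$$
The forms $y_1^{\,j}y^{\,n-1-j}$ are a basis of the forms of degree $n-1$, so passing from the $C_q$ to the $D_j$ is an invertible linear substitution.

**Lemma.** *Let $p\in M(R)$ be normalized.*

*(a) Condition (P1) is equivalent to*
$$BD=DB\quad\text{and}\quad D_j=B^jD\quad(0\le j<n).\tag{2}$$

*(b) If $R=\mathbb C$ and (2) holds, then (P3) holds if and only if the row vectors $eB^iD^j$ $(i,j\ge0)$ span $\mathbb C^c$.*

*Proof.* (a) We have $A_1=B$ and $A_2=1+sB$. For $n=1$, (P1) reads $BD(1+sB)=(1+sB)DB$, that is, $BD=DB$.

For $n>1$, (P1) says that for all forms $g$ of degree $n-2$,
$$B\,C(y_2g)=(1+sB)\,C(y_1g),\qquad C(y_2g)\,B=C(y_1g)\,(1+sB).$$
Equivalently, $B\,C(yg)=C(y_1g)=C(yg)\,B$. Letting $g$ run through the basis $y_1^{\,j}y^{\,n-2-j}$, this becomes $BD_j=D_{j+1}=D_jB$ for $0\le j\le n-2$, which is equivalent to (2).

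(b) Since $y_2=y+sy_1$, (2) gives $C_1=(1+sB)^{n-1}D$ and $C_n=B^{n-1}D$. The equations in (P3) become
$$\lambda_1v+(\lambda_2+s\lambda_1)Bv=0,\qquad D(1+sB)^nv=-\mu_1v,\qquad DB^nv=(-1)^n\mu_2v.\tag{3}$$

Suppose $v\neq0$ solves (3). Then $\lambda_2+s\lambda_1\ne0$, since otherwise $\lambda_1=\lambda_2=0$. Hence $Bv=\beta v$ for some $\beta\in\mathbb C$. As $1+s\beta$ and $\beta$ are not both zero, $v$ is also an eigenvector of $D$.

Conversely, if $Bv=\beta v$ and $Dv=\delta v$, then $v$ solves (3) with
$$(\lambda_1,\lambda_2)=(-\beta,\,1+s\beta),\qquad(\mu_1,\mu_2)=(-\lambda_2^n\delta,\ \lambda_1^n\delta),$$
and these values satisfy $\lambda_1^n\mu_1+\lambda_2^n\mu_2=0$. So (P3) says that $\ker e$ contains no common eigenvector of $B$ and $D$.

Any such eigenvector lies in $K=\bigcap_{i,j\ge 0}\ker(eB^iD^j)$. On the other hand, $K\subset\ker e$ is stable under the commuting operators $B$ and $D$, so it contains a common eigenvector unless it is zero. Thus (P3) is equivalent to $K=0$, which is the spanning condition. ∎

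The spanning condition is open. Applying (b) on each $M_s$ after normalizing, we see that $P$ is open in the scheme defined by (P1), as promised. Moreover, by Nakayama's lemma, vectors span $R^c$ if and only if they do so modulo every maximal ideal. We obtain the following criterion, in which $R^c$ denotes row vectors.

> $(*)$ A normalized $p\in M(R)$ lies in $P(R)$ if and only if (2) holds and the map
> $$\varepsilon\colon R[z,w]\to R^c,\qquad f\mapsto e\,f(B,D),$$
> is surjective.

## 4. Proof of the Proposition

Keep $s$ and $y=y_2-sy_1$ fixed. The open set $\{y\neq0\}\subset X$ is an affine plane with coordinates
$$z=y_1/y,\qquad w=t\,y^n .$$

**Claim.** *A tuple $p\in M_s(R)$ has exactly one preimage in $F(R)$ if $p\in P(R)$, and none otherwise.*

By equivariance we may assume that $p$ is normalized. Taking linear combinations, we rewrite (1) as
$$y\,\mathbf u'=\mathbf u,\qquad y_1\mathbf u'=B\mathbf u,\qquad t\,y_1^{\,j}y^{\,n-1-j}\,\mathbf u=D_j\mathbf u',\qquad 1=e\mathbf u .$$
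The first and last equations give $y\cdot(e\mathbf u')=1$. So $y$ vanishes nowhere on $Z$, and $\mathbf u'=\mathbf u/y$. A preimage of $p$ is therefore the same as an ideal $I\subset R[z,w]$ together with an $R$-basis $\mathbf u$ of $R[z,w]/I$ such that
$$z\,\mathbf u=B\mathbf u,\qquad z^jw\,\mathbf u=D_j\mathbf u\quad(0\le j<n),\qquad 1=e\mathbf u.\tag{4}$$
(For such a pair, $Z=\operatorname{Spec}(R[z,w]/I)$ is finite over $R$, hence closed in $X\times\operatorname{Spec}R$.)

*Suppose that $(I,\mathbf u)$ satisfies (4).* Expanding $zw\,\mathbf u=wz\,\mathbf u$ gives $BD=DB$. Hence $f\,\mathbf u=f(B,D)\mathbf u$ for every $f\in R[z,w]$. Taking $f=z^jw$ gives $D_j=B^jD$, so (2) holds. Furthermore, in $R[z,w]/I$,
$$f=f\cdot e\mathbf u=e\,f(B,D)\,\mathbf u=\varepsilon(f)\,\mathbf u .$$
In other words, $\varepsilon$ is the quotient map $R[z,w]\to R[z,w]/I$ written in the basis $\mathbf u$. It is therefore surjective, and $p\in P(R)$ by $(*)$. Also $I=\ker\varepsilon$, and $\mathbf u$ is the basis that $\varepsilon$ sends to the standard basis of $R^c$. So $p$ determines $(I,\mathbf u)$.

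*Conversely, suppose that $p\in P(R)$.* Let $z$ and $w$ act on $R^c$ by right multiplication by $B$ and $D$. By $(*)$, this makes $R^c$ an $R[z,w]$-module and $\varepsilon$ a surjective module homomorphism. So $I=\ker\varepsilon$ is an ideal and $R[z,w]/I\simeq R^c$. Let $\mathbf u$ correspond to the standard basis. Then $z\mathbf u=B\mathbf u$, $w\mathbf u=D\mathbf u$ and $1=e\mathbf u$. Together with (2), this gives (4) and proves the Claim.

By Yoneda's lemma, the Claim says that $\Phi$ restricts to an isomorphism
$$\Phi^{-1}(M_s)\xrightarrow{\ \sim\ }P\cap M_s\qquad\text{for every }s\in\mathbb C.$$
The open sets $P\cap M_s$ cover $P$ by (P2). The open sets $\Phi^{-1}(M_s)$ cover $F$. Indeed, given $(Z,\mathbf u,\mathbf u')\in F(\mathbb C)$, choose $s$ so that $y=y_2-sy_1$ vanishes at none of the finitely many points of $Z$. Then $y\,\mathbf u'=(A_2-sA_1)\mathbf u$ is a basis of $\Gamma(Z,\mathcal O)$, so $A_2-sA_1$ is invertible.

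Hence $\Phi$ is an isomorphism from $F$ onto $P$. This proves the Proposition and the Theorem. ∎

## 5. Two remarks

**Transition functions.** In the proof, $B$ and $D$ are the matrices of multiplication by the coordinates $z$ and $w$. A linear change of homogeneous coordinates on $\mathbb P^1$ replaces these by $z'=(az+b)/(a'z+b')$ and $w'=(a'z+b')^nw$. When $Z$ lies in both charts, the matrices in the same basis $\mathbf u$ are therefore related by
$$B'=(a'B+b')^{-1}(aB+b),\qquad D'=(a'B+b')^nD,\qquad e'=e .$$
For rotations, these are the formulas of [1, Theorem 3.1], which are derived there from monads.

**Framed sheaves.** In [1], $H$ is identified at the outset with the moduli space $\mathcal M^n(c)$ of rank one torsion-free sheaves on the Hirzebruch surface $\Sigma=X\cup\ell_\infty$ that have $c_1=0$ and $c_2=c$ and are trivialized along $\ell_\infty$. The identification sends $Z$ to its ideal sheaf. For completeness, we recall the standard construction of the inverse in families.

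Let $\mathcal E$ be a flat family of such sheaves over $T=\operatorname{Spec}R$. Torsion-free sheaves on a smooth surface have projective dimension at most one. So there is a resolution $0\to\mathcal V_1\to\mathcal V_0\to\mathcal E\to0$ by vector bundles, and it stays exact on the fibres over $T$. The wedge product $\mathcal V_0\otimes\det\mathcal V_1\to\det\mathcal V_0$ induces the canonical map $\mathcal E\to\det\mathcal E$, which is an isomorphism wherever $\mathcal E$ is invertible. This includes $\ell_\infty\times T$ and all but finitely many points of each fibre.

The map is thus injective on fibres, hence injective with $T$-flat cokernel. The line bundle $\det\mathcal E$ is trivial on fibres, so it is pulled back from $T$, because $H^1(\Sigma,\mathcal O)=0$. The framing then trivializes it. This exhibits $\mathcal E$, with its framing, as the ideal sheaf of a unique $Z\in H(R)$. Consequently
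$$P^n(c)/G\ \simeq\ \operatorname{Hilb}^c(X)\ \simeq\ \mathcal M^n(c).$$
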